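\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\lp}{\preccurlyeq}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the $h$-principle\\ for hypoviscous elastodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Liu proved an $h$-principle in $C_tH^\beta_x$ for three-dimensional incompressible elastodynamics with viscosity $(-\Delta)^\theta$, $0\le\theta<1$. We give a short, self-contained proof of the full theorem. It uses one building block, a thin straight tube in a column of the deformation tensor. Moving tubes transfer the error in the deformation equations to the momentum equation, and tubes at rest then remove it. No temporal correctors are needed.
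\end{abstract}

\section{Introduction}

Let $\T=\R/2\pi\mathbb Z$, and give all tori measure one. Write $(\dv M)_i=\sum_j\partial_jM_{ij}$ and $a\wedge b=a\otimes b-b\otimes a$. In terms of the velocity $v$ and the columns $F^1,F^2,F^3$ of the deformation tensor $F$, hypoviscous elastodynamics on $[0,T]\times\T^3$ is the system
\begin{equation}\label{sys}
\begin{aligned}
\partial_tv+\dv\Big(v\otimes v-\sum_kF^k\otimes F^k\Big)+(-\Delta)^\theta v+\nabla P&=0,&\qquad \dv v&=0,\\
\partial_tF^k+\dv(F^k\wedge v)&=0,&\dv F^k&=0.
\end{aligned}
\end{equation}
As in \cite{CL}, a \emph{weak solution} is a pair $(v,F)\in C([0,T];L^2)$, with $v$ and the $F^k$ weakly divergence free, that satisfies the evolution equations against all divergence-free test fields in $C_c^\infty((0,T)\times\T^3)$. We write $\supp_t$ for the support in time, and $O_\varepsilon(K)$ for the closed $\varepsilon$-neighbourhood of $K$ in $[0,T]$.

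\begin{theorem}\label{main}
For every $\theta\in[0,1)$ there is $\beta=\beta(\theta)>0$ with the following property. Let $T,\varepsilon>0$, and let $(u,G)$ be smooth on $[0,T]\times\T^3$, with
\[
\dv u=\dv G^k=0,\qquad \int_{\T^3}u\,dx=0,\qquad\int_{\T^3}G\,dx=\Id .
\]
Let $K$ be the closure of the set of times at which $(u,G)$ fails to solve \eqref{sys}. Then there is a weak solution $(v,F)\in C([0,T];H^\beta(\T^3))$, with the same spatial means, such that
\[
\|v-u\|_{L^\infty_tL^1_x}+\|F-G\|_{L^\infty_tL^1_x}\le\varepsilon,
\qquad (v,F)(t)=(u,G)(t)\quad\text{for }t\notin O_\varepsilon(K).
\]
\end{theorem}

This contains the main theorem of Chen and Liu \cite[Theorem 1.2]{CL}. Their support condition is $\supp_t(v,F)\subset O_\varepsilon(\supp_t(u,G))$, which is automatic as written because $G$ has mean $\Id$. Since the rest state $(0,\Id)$ solves \eqref{sys}, Theorem~\ref{main} also gives its nontrivial form,
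\[
\supp_t(v,F-\Id)\subset O_\varepsilon\big(\supp_t(u,G-\Id)\big).
\]
Taking $G=\Id$, a nonzero $u$ with $\supp_tu\subset(0,T)$, and $\varepsilon$ small, we obtain nontrivial weak solutions starting from rest. This gives non-uniqueness and \cite[Theorem 1.1]{CL}.

\paragraph{Previous work.}
Convex integration for fluids is due to De Lellis and Sz\'ekelyhidi (see \cite{DS}), and the use of concentration to overcome viscosity to Buckmaster and Vicol \cite{BV}. With one column in place of three, \eqref{sys} is a magnetohydrodynamic (MHD) system. Beekie, Buckmaster and Vicol \cite{BBV} constructed $C_tL^2_x$ solutions of ideal MHD from concentrated shear flows. As noted in \cite{CL}, those flows allow only $\theta<3/4$. Chen and Liu reached $\theta<1$ using anisotropic travelling waves, with temporal correctors for both $v$ and $F$.

Later schemes treat stronger dissipation in related systems by adding further ingredients. For viscous and resistive MHD, Li, Zeng and Zhang \cite{LZZ} add intermittency in time, and Miao and Ye \cite{MY} obtain $C_tL^2_x$ solutions with full Laplacians from a perturbation with seven parts. Li, Qu, Zeng and Zhang \cite{LQZZ} treat a hyperviscous compressible version of \eqref{sys}. They use intermittency in time, and their scheme converges in $L^2_{t,x}$ rather than in $C_tL^2_x$. The proof in \cite{CL} is the only earlier proof of the Chen--Liu theorem that I know of.

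\paragraph{What is new.}
The contribution of this paper is a simpler proof. The scheme of \cite{CL} makes the errors in all the equations small at once, so its perturbation must nearly solve all of them. We observe that the problem is triangular.

\begin{itemize}
\item[(A)] Take a thin tube of $F^k$ in the direction $\eta$, and carry it sideways in the direction $\xi$ by a localized velocity that is constant on the tube. This solves the $F^k$ equation exactly, with mean flux a multiple of $\eta\wedge\xi$. It can therefore remove an error from that equation. It does not solve the momentum equation, and we do not correct it. The error it leaves there is at most a constant times the error removed.
\item[(B)] The same tube at rest needs no velocity, so it creates no flux in the $F^k$ equation. It is a stationary solution with mean momentum flux a negative multiple of $\eta\otimes\eta$. Such tubes remove any error from the momentum equation, up to a pressure.
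\end{itemize}

One lemma covers both cases, and we apply it to one direction at a time. This eliminates the temporal correctors of \cite{CL}, the estimates for intersecting building blocks, and the mollified system with its commutators. The two geometric lemmas become an explicit matrix identity. The decorrelation and frequency-separation lemmas become the elementary inequality \eqref{avg}. The only results used without proof are the Mikhlin multiplier theorem and the Sobolev embedding and interpolation inequalities. We make no attempt to optimize $\beta$.

Several ingredients are borrowed. Removing one elementary error at a time goes back to Nash \cite{N}. Tubes at rest are the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DaS}, concentrated as in Modena and Sz\'ekelyhidi \cite{MS}. The sign of the elastic stress is also exploited in \cite{LQZZ}. A bump carried by a velocity that is constant on its support is the building block of Bru\`e, Colombo and De Lellis \cite{BCD} for the scalar transport equation. They use many speeds and a partition of unity. We use one speed and let the radius depend on the error, as Bru\`e, Colombo and Kumar \cite{BCK} do for the radius of their vortices.

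\section{Subsolutions}

We write $\|f\|_q=\sup_t\|f(t)\|_{L^q(\T^3)}$. The norms $C^j$ are taken in space and time, and $|\cdot|$ is the Euclidean norm. Constants $C$ depend only on $\theta$.

A \emph{state} is a quadruple of vectors $U=(v,F^1,F^2,F^3)$. A \emph{stress} is a quadruple of matrices $R=(R^0,R^1,R^2,R^3)$, with $R^0$ symmetric and the others skew-symmetric. We call the four entries \emph{slots} $0,1,2,3$. Put
\[
Q(U)=\Big(v\otimes v-\sum_kF^k\otimes F^k,\ F^1\wedge v,\ F^2\wedge v,\ F^3\wedge v\Big),\qquad DU=\big((-\Delta)^\theta v,0,0,0\big).
\]
Let $\PP$ be the $L^2$-orthogonal projection onto divergence-free fields of mean zero. Both $\PP$ and $\dv$ act slot by slot. A \emph{subsolution} is a smooth pair $(U,R)$ on $[0,T]\times\T^3$ such that $\dv U=0$, the means of $v$ and $F$ are $0$ and $\Id$, and
\begin{equation}\label{sub}
\PP\big(\partial_tU+DU+\dv(Q(U)-R)\big)=0 .
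\end{equation}
The expression inside $\PP$ has mean zero, so \eqref{sub} says that each of its slots is a gradient. The \emph{size} of $(U,R)$ is $\|U\|_{C^1}+\|R\|_{C^1}$.

For a quadruple $f$ of vector fields, put $h^k=\Delta^{-1}\PP f^k$ and define a stress $\cR f$ by
\[
(\cR f)^0=\nabla h^0+(\nabla h^0)^T,\qquad(\cR f)^k=\nabla h^k-(\nabla h^k)^T\quad(k=1,2,3),
\]
where $(\nabla h)_{ij}=\partial_jh_i$. Since $\dv h^k=0$, we have $\dv\cR f=\PP f$. Fix
\[
p=\frac8{7+\theta}>1 .
\]
We shall use the standard estimates
\begin{gather}
\|\cR f\|_p+\|\nabla\cR f\|_p\le C\|f\|_p,\qquad\|\cR Df\|_p\le C\|f\|_p^{1-\theta}\|\nabla f\|_p^\theta,\label{cz}\\
\|f-\PP f\|_2\le C\big(\|f\|_1+\|\dv f\|_{6/5}\big).\label{leray}
\end{gather}
Indeed, $\cR$, $\nabla\cR$ and $\cR(-\Delta)^{\theta/2}$ are smooth homogeneous Fourier multipliers of order at most $0$, hence bounded on $L^p$. Together with $\|(-\Delta)^{\theta/2}f\|_p\le C\|f\|_p^{1-\theta}\|\nabla f\|_p^\theta$, this gives \eqref{cz}. Estimate \eqref{leray} follows from $f-\PP f=\int f\,dx+\nabla\Delta^{-1}\dv f$ and $L^{6/5}(\T^3)\subset H^{-1}(\T^3)$.

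\section{Reduction to one lemma}

Let $\Lambda$ consist of the nine vectors $e_i$ and $e_i\pm e_j$ $(i<j)$. An \emph{elementary stress} is a constant stress $M$ with a single nonzero slot, of one of two types:
\begin{itemize}
\item[(A)] $M^k=\eta\wedge\xi$, where $k\in\{1,2,3\}$ and $\eta,\xi$ are distinct vectors among $e_1,e_2,e_3$;
\item[(B)] $M^0=\eta\otimes\eta$, where $\eta\in\Lambda$.
\end{itemize}

\begin{lemma}\label{tube}
There is $N=N(\theta)\ge2$ with the following property. Let $L\ge2$, let $(U,R)$ be a subsolution of size at most $L$, and let $M$ be an elementary stress. Let $s:[0,T]\times\T^3\to\R$ have supremum norm and Lipschitz constant at most $2L$. In type (B), assume $s\ge0$. Then there is a subsolution $(U',R')$ of size at most $L^N$, equal to $(U,R)$ for $t\notin O_{1/L}(\supp_ts)$, such that
\[
R'=R-sM+J+E,
\]
where $J$ vanishes outside slot $0$, $J=0$ in type (B), and
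\begin{align}
\|U'-U\|_2^2+\|J\|_1&\le C\big(\|s\|_1+L^{-1}\big),\label{big}\\
\|U'-U\|_1+\|E\|_1&\le CL^{-1}.\label{small}
\end{align}
\end{lemma}

We prove the lemma in Section~\ref{sec:tube}. Eighteen applications of it remove the whole stress.

\begin{proposition}\label{stage}
Let $b=N^{18}$ and $L\ge2$. If $(U,R)$ is a subsolution of size at most $L$, there is a subsolution $(U',R')$ of size at most $L^b$, equal to $(U,R)$ for $t\notin O_{18/L}(\supp_tR)$, with
\[
\|U'-U\|_2^2\le C\big(\|R\|_1+L^{-1}\big),\qquad\|U'-U\|_1+\|R'\|_1\le CL^{-1}.
\]
\end{proposition}

\begin{proof}
We apply Lemma~\ref{tube} repeatedly, with parameters $L,L^N,\dots,L^{N^{17}}$.

First write $R^k=\sum_{i<j}R^k_{ij}\,e_i\wedge e_j$ for $k=1,2,3$, and remove these nine terms one after another using type (A). The resulting stress $\hat R$ satisfies
\[
\|\hat R^k\|_1\le CL^{-1}\quad(k=1,2,3),\qquad\|\hat R^0\|_1\le C\big(\|R\|_1+L^{-1}\big).
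\]
Next put $\Sigma=\hat R^0$ and
\[
s_{e_i}=|\Sigma|+\Sigma_{ii},\qquad s_{e_i\pm e_j}=|\Sigma|\pm\tfrac12\Sigma_{ij}.
\]
Then $0\le s_\eta\le2|\Sigma|$, and $s_\eta$ has Lipschitz constant at most $2\|\Sigma\|_{C^1}$. Since $\sum_{\eta\in\Lambda}\eta\otimes\eta=5\,\Id$,
\[
\sum_{\eta\in\Lambda}s_\eta\,\eta\otimes\eta=\Sigma+5|\Sigma|\,\Id .
\]
Remove these nine terms using type (B). The stress is now $(-5|\Sigma|\Id,0,0,0)$, up to an error of norm $\|\cdot\|_1$ at most $CL^{-1}$. Finally, replace slot $0$ of the stress by its trace-free part. This preserves \eqref{sub}, does not increase the size, and gives $\|R'\|_1\le CL^{-1}$. The other assertions follow by summing over the eighteen steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $U_0=(u,G^1,G^2,G^3)$ and $R_0=\cR(\partial_tU_0+DU_0+\dv Q(U_0))$. This is a subsolution, and $\supp_tR_0\subset K$. Take $L_0\ge2$ larger than its size and let $L_{n+1}=L_n^b$, so that $\sum_nL_n^{-1}\le2/L_0$. Proposition~\ref{stage} gives subsolutions $(U_n,R_n)$ of size at most $L_n$ such that, for $n\ge1$,
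\[
\|R_n\|_1\le CL_{n-1}^{-1},\qquad\|U_{n+1}-U_n\|_2\le CL_{n-1}^{-1/2},\qquad\|U_{n+1}-U_n\|_{C^1}\le2L_{n-1}^{b^2}.
\]
Let $\beta=1/(4b^2)$, which depends only on $\theta$. Interpolation between $L^2$ and $H^1$ gives
\[
\|U_{n+1}-U_n\|_{C_tH^\beta_x}\le CL_{n-1}^{-(1-\beta)/2+1/4}\le CL_{n-1}^{-1/8}.
\]
Hence $U_n$ converges in $C([0,T];H^\beta)$ to some $U$. As $Q(U_n)\to Q(U)$ and $R_n\to0$ in $C_tL^1_x$, the limit is a weak solution, and it has the prescribed means. Moreover $\|U-U_0\|_1\le C/L_0$, and $U=U_0$ for $t\notin O_{36/L_0}(K)$. It remains to take $L_0$ large.
\end{proof}

\section{Proof of Lemma~\ref{tube}}\label{sec:tube}

Fix $\phi\in C_c^\infty(\R^2)$ with $\int_{\R^2}\phi=\int_{\R^2}\phi^2=4\pi^2$; such a function is obtained by adjusting the height and width of any nonnegative bump. Fix $\psi\in C_c^\infty(\R^2)$ with $\psi(y)=y_2$ near $\supp\phi$, and let $W=(\partial_2\psi,-\partial_1\psi)$. Then
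\[
\dv W=0,\qquad\int_{\R^2}W=0,\qquad W=(1,0)\ \text{ on }\supp\phi .
\]
Choose $r_0\ge1$ so that $\phi$ and $W$ vanish for $|y|\ge r_0$.

The construction has one free parameter, an integer $\lambda\ge r_0L$ that is chosen in Step 5. Put
\begin{equation}\label{par}
\mu=\lambda^{2/(1-\theta)},\qquad\text{so that}\qquad\mu\ge\lambda^2,\qquad\mu^{\theta-1}=\lambda^{-2},\qquad\mu^{2-2/p}=\lambda^{1/2}.
\end{equation}
We write $X\lp X'$ for $X\le L^CX'$. As always, $C$ depends only on $\theta$, and in particular not on $\lambda$. Since $L\ge2$, this notation absorbs constant factors.

\subsection*{Step 1. The coefficients}

Extend $s$ by $s(0,\cdot)$ for $t<0$ and by $s(T,\cdot)$ for $t>T$. Let $\sigma$ be its space-time mollification by a nonnegative kernel of radius $L^{-2}$, and let $\rho=(\sigma^2+L^{-2})^{1/2}$. Then $L^{-1}\le\rho\le3L$ and
\begin{equation}\label{coef}
|s-\sigma|\le2L^{-1},\qquad|\sigma|-L^{-1}\le\sigma^2/\rho\le\rho\le|\sigma|+L^{-1}.
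\end{equation}
In type (B) we have $\sigma\ge0$. Let $\chi(t)\in[0,1]$ be a standard cutoff that equals $1$ on $O_{1/(2L)}(\supp_ts)$, hence on $\supp_t\sigma$, and vanishes outside $O_{1/L}(\supp_ts)$. The functions $\sigma$, $\rho^{-1/2}$ and $\chi$ have $C^5$ norms $\lp1$.

\subsection*{Step 2. The tube}

In type (A), let $\zeta$ be the coordinate vector other than $\xi,\eta$, and set the speed $c=\mu$. In type (B), let $\xi,\zeta\in\mathbb Z^3$ be fixed linearly independent vectors orthogonal to $\eta$, and set $k=1$ and $c=0$.

A \emph{profile} is a function $\Phi(t,x,y)$ of an additional variable $y\in\T^2$. We write
\[
\overline\Phi(t,x)=\int_{\T^2}\Phi(t,x,y)\,dy,\qquad[\Phi](t,x)=\Phi\big(t,x,Y(t,x)\big),\qquad Y(t,x)=\lambda(\xi\cdot x-ct,\ \zeta\cdot x).
\]
With the radius $r(t,x)=\sqrt{\rho(t,x)}/\mu$, define
\[
g=-\mu\,\frac\sigma\rho\,\phi(y/r),\qquad w=c\,\chi\,\big(W_1(y/r)\,\xi+W_2(y/r)\,\zeta\big).
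\]
Both vanish for $y$ outside the disc $B=\{|y|\le r_0\sqrt{3L}/\mu\}$. This disc has radius less than $1$, so we may regard $g$ and $w$ as smooth profiles. Define a state $Z$ and a stress $S$ by
\[
\begin{aligned}
Z^0&=w,&\qquad S^0&=c\,(w\otimes\xi+\xi\otimes w)-g^2\,\eta\otimes\eta,\\
Z^k&=g\,\eta,&S^k&=c\,g\,\eta\wedge\xi,
\end{aligned}
\]
with the other slots zero. Put $z=[Z]$. We record three identities.

First, $w=c\xi$ wherever $g\ne0$. Hence
\begin{equation}\label{defect}
Q(Z)-S=\big(w\otimes w-c\,(w\otimes\xi+\xi\otimes w),\,0,\,0,\,0\big),
\end{equation}
and this vanishes in type (B).

Second, $\overline w=0$, $\overline g=-\mu r^2\sigma/\rho=-\sigma/\mu$ and $\overline{g^2}=\mu^2r^2\sigma^2/\rho^2=\sigma^2/\rho$. Hence
\begin{equation}\label{mean}
\overline{S^0}=-\frac{\sigma^2}\rho\,\eta\otimes\eta,\qquad\overline{S^k}=-\frac c\mu\,\sigma\,\eta\wedge\xi .
\end{equation}

Third, $\dv W=0$ and $\eta\perp\xi,\zeta$ give $\partial_{y_1}(Z\cdot\xi)+\partial_{y_2}(Z\cdot\zeta)=0$ in each slot. Also
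\[
S^0\xi=cw+c(w\cdot\xi)\xi,\qquad S^0\zeta=c(w\cdot\zeta)\xi,\qquad S^k\xi=cg\eta,\qquad S^k\zeta=0,
\]
so $\partial_{y_1}(S\xi)+\partial_{y_2}(S\zeta)=c\,\partial_{y_1}Z$. All $y$-derivatives therefore cancel in the chain rule, and
\begin{equation}\label{slow}
\dv z=[\dv_xZ],\qquad\partial_tz+\dv[S]=[\partial_tZ]+[\Gamma],\qquad\text{where }\Gamma=\dv_xS .
\end{equation}
Here $\partial_tZ$, $\dv_xZ$ and $\dv_xS$ are taken at fixed $y$.

\subsection*{Step 3. The new subsolution}

Define
\[
U'=U+\PP z,\qquad R'=R+\overline S+[Q(Z)-S]+E_1+E_2+E_3,
\]
where
\[
E_1=Q(U')-Q(U)-Q(z),\qquad E_2=\cR\big(Dz+[\partial_tZ]\big),\qquad E_3=\cR\big([\Gamma]-\overline\Gamma\big).
\]
Passing from $(U,R)$ to $(U',R')$ changes the left side of \eqref{sub} by
\[
\PP\big(\partial_tz+Dz+\dv([S]-\overline S-E_2-E_3)\big).
\]
This is zero by \eqref{slow}, because $\dv\overline S=\overline\Gamma$ and $\dv\cR=\PP$. So $(U',R')$ is a subsolution. On the relatively open set of times outside $O_{1/L}(\supp_ts)$ we have $Z=0$ and $S=0$, and thus $(U',R')=(U,R)$.

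By \eqref{defect} and \eqref{mean}, $R'=R-sM+J+E$, where $E=E_0+E_1+E_2+E_3$ and
\[
\begin{aligned}
&\text{in type (A):}&\quad E_0&=(s-\sigma)M,&\quad J&=[Q(Z)-S]+\big(\overline{S^0},0,0,0\big);\\
&\text{in type (B):}&E_0&=(s-\sigma^2/\rho)M,&J&=0 .
\end{aligned}
\]
In both cases $J$ vanishes outside slot $0$, and $|E_0|\le CL^{-1}$ by \eqref{coef}.

\subsection*{Step 4. Estimates}

We have $y/r=\rho^{-1/2}\mu y$, and $|\mu y|\lp1$ on $B$. So Step 1 gives
\begin{equation}\label{der}
|\nabla_{t,x}^i\nabla_y^jZ|\lp\mu^{1+j},\qquad|\nabla_{t,x}^i\nabla_y^jS|\lp\mu^{2+j}\qquad(i+j\le5).
\end{equation}
Let $\cA f(x)$ be the average of $f(x+h/\lambda)$ over $h\in[0,2\pi]^3$. The operator $\cA$ preserves integrals, commutes with $\cR$, and satisfies $\|f-\cA f\|_p\le C\lambda^{-1}\|\nabla f\|_p$. For every continuous profile $\Phi$ that vanishes for $y\notin B$, and $1\le q<\infty$,
\begin{align}
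\|[\Phi]\|_q&\lp\mu^{-2/q}\sup|\Phi|,\label{thin}\\
\|\cA[\Phi]-\overline\Phi\|_\infty&\lp\lambda^{-1}\mu^{-2}\operatorname{Lip}_x\Phi,\label{avg}
\end{align}
where $\operatorname{Lip}_x$ is the Lipschitz constant in $x$, uniformly in $t$ and $y$. To see this, note that $|B|\lp\mu^{-2}$, and that a surjective homomorphism $\T^3\to\T^2$ preserves measure. Thus $Y(t,\cdot)$ preserves measure, which gives \eqref{thin}. Next,
\[
[\Phi](t,x+h/\lambda)=\Phi\big(t,\ x+h/\lambda,\ Y(t,x)+(\xi\cdot h,\zeta\cdot h)\big),
\]
and the last argument is uniformly distributed on $\T^2$ as $h$ varies. Replacing $x+h/\lambda$ by $x$ on the right turns the average over $h$ into $\overline\Phi(t,x)$, with an error at most $C\lambda^{-1}|B|\operatorname{Lip}_x\Phi$. This is \eqref{avg}.

\medskip\noindent\emph{The main terms.}
We have $|Z|\le C\mu$, and $Z$ vanishes outside the disc $|y|\le r_0r$. Hence $\mu\overline{|Z|}\le C\mu^2r^2=C\rho$. Apply \eqref{avg} to $\Phi=\mu|Z|$, for which $\operatorname{Lip}_x\Phi\lp\mu^2$, and integrate in $x$. This gives $\mu\|z\|_1\le C\|\rho\|_1+L^C\lambda^{-1}$. By \eqref{defect} and \eqref{mean}, $|z|^2+|J|\le C(\mu|z|+\rho)$. With \eqref{coef} we obtain
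\begin{equation}\label{energy}
\|\PP z\|_2^2+\|J\|_1\le C\big(\|s\|_1+L^{-1}\big)+L^C\lambda^{-1}.
\end{equation}

\noindent\emph{The error $E_1$.}
By \eqref{slow}, \eqref{der} and \eqref{thin}, we have $\|z\|_2\lp1$, $\|z\|_1\lp\mu^{-1}$ and $\|\dv z\|_{6/5}\lp\mu^{-2/3}$. So \eqref{leray} gives
\begin{equation}\label{l1}
\|z-\PP z\|_2+\|\PP z\|_1\lp\mu^{-2/3}\le\lambda^{-1}.
\end{equation}
Since $Q$ is quadratic,
\[
\|E_1\|_1\le C\big(\|U\|_\infty\|\PP z\|_1+\|z\|_2\|z-\PP z\|_2\big)\lp\lambda^{-1}.
\]

\noindent\emph{The error $E_2$.}
By \eqref{der} and \eqref{thin}, $\|z\|_p+\|[\partial_tZ]\|_p\lp\mu^{1-2/p}$ and $\|\nabla z\|_p\lp\lambda\mu\cdot\mu^{1-2/p}$. By \eqref{cz} and \eqref{par},
\[
\|E_2\|_p\lp(\lambda\mu)^\theta\mu^{1-2/p}=\lambda^\theta\,\mu^{\theta-1}\,\mu^{2-2/p}=\lambda^{\theta-3/2}\le\lambda^{-1/2}.
\]

\noindent\emph{The error $E_3$.}
Write $E_3=(1-\cA)\cR[\Gamma]+\cR(\cA[\Gamma]-\overline\Gamma)$. Since $|\Gamma|+|\nabla_x\Gamma|\lp\mu^2$, the estimates \eqref{cz}, \eqref{thin} and \eqref{avg} give
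\[
\|E_3\|_p\le C\lambda^{-1}\|[\Gamma]\|_p+C\|\cA[\Gamma]-\overline\Gamma\|_\infty\lp\lambda^{-1}\mu^{2-2/p}+\lambda^{-1}\lp\lambda^{-1/2}.
\]

\subsection*{Step 5. The choice of $\lambda$}

By \eqref{l1} and the bounds on $E_0,\dots,E_3$,
\[
\|U'-U\|_1+\|E\|_1\le CL^{-1}+L^C\lambda^{-1/2}.
\]
Take $\lambda=\lceil L^m\rceil$ with $m=m(\theta)$ large. Then $\lambda\ge r_0L$, the last display gives \eqref{small}, and \eqref{energy} gives \eqref{big}.

It remains to bound the size. By \eqref{der} and the chain rule, the $C^4$ norms of $z$, $[S]$, $\overline S$, $[\partial_tZ]$, $[\Gamma]$ and $\overline\Gamma$ are at most $(L\lambda\mu)^C$. The operators $\PP$, $\cR$ and $\cR D$ commute with $\nabla_{t,x}$ and map $H^3(\T^3)$ boundedly into $H^2(\T^3)\subset L^\infty$. They are therefore bounded from $C^4$ to $C^1$. By the formulas of Step 3, $(U',R')$ has size at most $(L\lambda\mu)^C$, and this is at most $L^N$ for some $N=N(\theta)\ge2$. This proves Lemma~\ref{tube}, and with it Theorem~\ref{main}.\qed

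\begin{remark}
The number of columns of $F$ affects only the number of steps in Proposition~\ref{stage}, and the values of their constant means play no role. With one column, the same proof gives the theorem for non-resistive MHD with viscosity $(-\Delta)^\theta$, $\theta<1$. Taking $D=0$ gives the inviscid versions of both systems.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BBV} R. Beekie, T. Buckmaster and V. Vicol, \emph{Weak solutions of ideal MHD which do not conserve magnetic helicity}, Ann. PDE 6 (2020).
\bibitem{BCD} E. Bru\`e, M. Colombo and C. De Lellis, \emph{Positive solutions of transport equations and classical nonuniqueness of characteristic curves}, Arch. Ration. Mech. Anal. 240 (2021); arXiv:2003.00539.
\bibitem{BCK} E. Bru\`e, M. Colombo and A. Kumar, \emph{Flexibility of two-dimensional Euler flows with integrable vorticity}, arXiv:2408.07934.
\bibitem{BV} T. Buckmaster and V. Vicol, \emph{Nonuniqueness of weak solutions to the Navier--Stokes equation}, Ann. of Math. 189 (2019), 101--144.
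\bibitem{CL} K. Chen and J. Liu, \emph{Weak solutions of the three-dimensional hypoviscous elastodynamics with finite kinetic energy}, arXiv:2104.11872.
\bibitem{DaS} S. Daneri and L. Sz\'ekelyhidi Jr., \emph{Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations}, Arch. Ration. Mech. Anal. 224 (2017), 471--514.
\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{Dissipative continuous Euler flows}, Invent. Math. 193 (2013), 377--407.
\bibitem{LQZZ} H. Li, P. Qu, Z. Zeng and M. Zhang, \emph{Sharp non-uniqueness for the hyper-viscous compressible 3D Oldroyd-type models: beyond the Lions exponent}, arXiv:2609.15073.
\bibitem{LZZ} Y. Li, Z. Zeng and D. Zhang, \emph{Non-uniqueness of weak solutions to 3D magnetohydrodynamic equations}, J. Math. Pures Appl. 165 (2022), 232--285.
\bibitem{MY} C. Miao and W. Ye, \emph{On the weak solutions for the MHD systems with controllable total energy and cross helicity}, arXiv:2208.08311.
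\bibitem{MS} S. Modena and L. Sz\'ekelyhidi Jr., \emph{Non-uniqueness for the transport equation with Sobolev vector fields}, Ann. PDE 4 (2018); arXiv:1712.03867.
\bibitem{N} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954), 383--396.
\end{thebibliography}

\end{document}
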